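\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Srp}{\mathbb{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\AGrpd}{\mathbf{AGrpd}(\mathbf{Loc})}
\DeclareMathOperator{\Sh}{Sh}
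\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Dual toposes and extreme amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary Grothendieck topos, we compute the analogue of the \'etale completion in which sheaves are replaced by compact Hausdorff bundles. Up to a forcing extension, the fibre functors on the compact Hausdorff locales in a topos are exactly the functors that take the fixed points of an extremely amenable group acting on a point. Hence the points of a topos are recovered as its fibre functors if and only if all such actions are trivial. For locally decidable toposes, the same condition is necessary and sufficient for being a dual topos in the sense of Manuell and Wrigley. In particular, a countable geometric theory with decidable equality is equivalent to a dual geometric theory if and only if none of its countable models has a nontrivial extremely amenable group of automorphisms. We also prove that every topos is a bipullback of dual toposes. It follows that dual toposes lack bipullbacks and are not reflective among localic groupoids, which answers a question of Manuell and Wrigley.
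\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In Galois theory and in Tannaka duality, a group is recovered from the fibre functors on its category of representations. Topos theory has a version of this principle in which the representations are equivariant sheaves. The fibre functors on the sheaves over a localic groupoid form a new localic groupoid, its \emph{\'etale completion}, and the groupoids that are recovered in this way correspond to toposes \cite{JT,Moerdijk}.

Manuell and Wrigley \cite{MW} have proposed a mirror image of this theory, with compact Hausdorff locales in the place of sets. They construct a classifying localic groupoid for each \emph{dual geometric} theory, extending the classifier for compact Hausdorff locales of Henry and Townsend \cite{HT}. They suggest that these groupoids be regarded as `dual toposes', and ask whether the inclusion of the bicategory $\D$ of dual toposes into localic groupoids has a left adjoint, mirroring the \'etale completion. They also ask whether dual toposes can be described through universes of compact Hausdorff locales.

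Our first result computes the mirror image of the \'etale completion for every topos $\E$. We classify the fibre functors on the category $\K(\E)$ of compact Hausdorff locales in $\E$, by which we mean the functors preserving limits, finite coproducts and surjections. Taking the fibre at a point $p$ is one such functor, but there may be others. If $H$ is an \emph{extremely amenable} group of automorphisms of $p$, then
\[ F \longmapsto (F_p)^H \]
is a fibre functor too. We prove that, up to a forcing extension, every fibre functor has this form, and that fibre functors are classified by a topos $\Ram(\E)$ which is also a dual topos (Theorem~\ref{thm:fibre}).

Our second result is a reconstruction theorem. The topos $\E$ coincides with $\Ram(\E)$ if and only if extremely amenable groups act trivially on its points. When $\E$ is locally decidable, which includes all Boolean toposes, this is also equivalent to $\E$ being a dual topos for any choice of theory whatsoever (Theorem~\ref{thm:main}). For example, if $G$ is a closed subgroup of $S_\infty$, then the topos of continuous $G$-sets is a dual topos precisely when $G$ has no nontrivial extremely amenable subgroup.

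Our third result is that every topos is a bipullback of dual toposes (Theorem~\ref{thm:pullback}). Together with the second, it shows that \emph{the left adjoint asked for in \cite{MW} does not exist}. It also shows that $\D$ does not have bipullbacks, contrary to a proposition whose proof is sketched in \cite[\S 7]{MW}. The main theorems of that paper are not affected.

\subsection*{Fibre functors via Ramsey theory}

The central idea can be seen in a single example. The group $\Aut(\Q,<)$ has a fixed point in every nonempty compact Hausdorff space on which it acts continuously. This theorem of Pestov \cite{Pestov} is a form of Ramsey's theorem. Now suppose that the group acts on a compact Hausdorff structure. The witnesses for an existential formula with fixed parameters form a compact invariant set, so if there is a witness then there is a fixed one. Thus the fixed points satisfy every dual geometric sequent that the whole structure does.

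A set $A$ can be encoded by the compact Hausdorff Boolean algebra $2^A$, and under this encoding fixed points become orbits. So a geometric theory which is also dual geometric must allow us to collapse the orbits of $\Aut(\Q,<)$ in its models. The theory of sets with decidable equality does not allow this, since its homomorphisms are injective.

For the converse, we write down a dual geometric sequent expressing that a hypergraph is $k$-colourable whenever its finite parts are. Any fibre functor preserves this sequent, and applying it to a singleton produces a Ramsey property. A Fra\"iss\'e construction then turns the Ramsey property into an extremely amenable group.

This last step is an instance of the correspondence of Kechris, Pestov and Todorcevic \cite{KPT}, and we use their criterion for extreme amenability. Categorical forms of the Fra\"iss\'e construction and of the correspondence appear in \cite{Kubis,Masulovic}. The closest earlier result that we know is due to Hadek \cite{Hadek}, who characterises the Ramsey property of a locally finite category by the existence of compatible families in diagrams of nonempty finite sets. The category $\K(\E)$ is described for presheaf toposes in \cite{HTpresheaf}, and is studied axiomatically in \cite{MarraReggio,BKRT}. The use of forcing to make structures countable follows \cite{MW}, and the use of the Sierpi\'nski space to recover non-invertible morphisms from a groupoid follows \cite{HT}.

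\subsection*{Overview}

The paper is organised as follows.
\begin{enumerate}
\item Section~\ref{sec:background} collects what we need about compact Hausdorff locales, classifying groupoids, Boolean points and extremely amenable groups.
\item In Section~\ref{sec:powers}, we show that the objects of a topos are dual to its compact Hausdorff Boolean algebras, and that these algebras present every compact Hausdorff locale.
\item In Section~\ref{sec:ramsey}, we introduce Ramsey functors. We axiomatise them in both geometric and dual geometric logic, and identify the countable ones as orbit functors.
\item Section~\ref{sec:fibre} combines these ingredients to classify fibre functors.
\item In Section~\ref{sec:dual}, we deduce the reconstruction theorem and answer the question of Manuell and Wrigley.
\item Section~\ref{sec:conclusion} describes what remains open.
\end{enumerate}

\section{Background}\label{sec:background}

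We work in ZFC, and all toposes are Grothendieck toposes. Our general reference is \cite{Elephant}.

\subsection{Compact Hausdorff locales}

We write $\K(\E)$ for the category of compact Hausdorff (equivalently, compact regular) locales internal to a topos $\E$. For a locale $Y$, the objects of $\K(\Sh(Y))$ are the proper separated bundles over $Y$. The base change of $F \in \K(\E)$ along a geometric morphism $p\colon \F \to \E$ is denoted by $F_p$. We use the following facts.
\begin{enumerate}[(K1)]
\item The category $\K(\E)$ is a pretopos with small limits. Limits and finite coproducts are computed as for locales, the subobjects are the closed sublocales, and the epimorphisms are the proper surjections. Base change preserves all of this structure. See \cite{Vermeulen,KT} and \cite[\S C3.2]{Elephant}.
\item The formation of the object $\Clop(F) \in \E$ of clopens of $F \in \K(\E)$ commutes with base change. This is the Beck--Chevalley condition for proper separated maps \cite[Chapter III]{MV}, applied to the constant sheaf $2$.
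\end{enumerate}

\begin{definition}
A \emph{fibre functor} $\K(\E) \to \K(\F)$ is a functor that preserves small limits, finite coproducts and surjections.
\end{definition}

A \emph{dual geometric formula} is built from atomic formulae using finite disjunctions, arbitrary conjunctions and existential quantifiers. A \emph{dual geometric theory} is a set of sequents between such formulae. In a model in $\K(\E)$, sorts are interpreted by objects and formulae by closed sublocales \cite[\S 4]{MW}. We allow function symbols, as these may be replaced by their graphs. A fibre functor preserves intersections, finite unions and images, and so it sends models to models.

\subsection{Toposes and dual toposes}

Let $\AGrpd$ be the bicategory of localic groupoids and anafunctors. By \cite[\S 6]{MW}, each topos $\E$ and each dual geometric theory $\T$ has a classifying localic groupoid, which we denote by $\Pt(\E)$ and $\Mod(\T)$ respectively. The anafunctors from a locale $Y$ into $\Pt(\E)$ form the groupoid of geometric morphisms $\Sh(Y) \to \E$. Those into $\Mod(\T)$ form the groupoid of models of $\T$ in $\K(\Sh(Y))$.

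A model over a localic groupoid is a model over its locale of objects equipped with a descent datum. Hence these classifiers may be identified with the above groupoid-valued pseudofunctors on locales. Anafunctors between them are then pseudonatural transformations, and equivalences and bipullbacks can be recognised one locale at a time.

\begin{definition}
A \emph{dual topos} is a localic groupoid equivalent to $\Mod(\T)$ for some dual geometric theory $\T$. We write $\D \subseteq \AGrpd$ for the full sub-bicategory of dual toposes, and we say that a topos $\E$ is a dual topos if $\Pt(\E)$ is one.
\end{definition}

Every locale is a dual topos, because a frame presentation becomes a propositional dual geometric theory on taking closed complements.

By a \emph{site} we mean a small category $\C$ with finite limits, together with a set $J$ of families of arrows with common codomain. It presents the topos $\E$ classifying the left exact functors on $\C$ that send each family in $J$ to a jointly epic family. Every topos has such a presentation. We identify a geometric morphism $p\colon \F \to \E$ with its inverse image and with the corresponding functor on $\C$, and we leave the functor $\C \to \E$ implicit. Any functor $W\colon \C \to \F$ gives a functor on $\E$ by the formula
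\begin{equation}\label{eq:extension}
W(A) = \colim_{c \to A} W(c),
\end{equation}
where $c$ ranges over $\C$. A cocontinuous functor on $\E$ is recovered from its restriction to $\C$ in this way.

\subsection{Boolean points}

A \emph{Boolean point} of a topos $\F$ is a geometric morphism $b\colon \Sh(B) \to \F$, where $B$ is a locale whose frame is Boolean. The topos $\Sh(B)$ is the category of sets in the Boolean-valued model $V^B$ of ZFC \cite{Bell}. We may therefore reason classically over $B$ and treat compact Hausdorff locales as spaces. By the maximum principle, anything proved to exist in $V^B$ is given by a global object.

A \emph{refinement} of $b$ is its composite with a surjection of Boolean locales $B' \to B$. By collapsing a sufficiently large cardinal, we can find a refinement over which any given set of objects of $\Sh(B)$ become countable.

\begin{lemma}\label{lem:test}
Let $C$ and $C'$ be subobjects of an object of $\K(\F)$, or of an object of $\F$. If every Boolean point of $\F$ has a refinement $b$ with $C_b \subseteq C'_b$, then $C \subseteq C'$.
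\end{lemma}
\begin{proof}
Regard $C$ as a locale in $\F$. By Barr's theorem \cite{Barr} there is a surjection $e\colon \Sh(B) \to \Sh_\F(C)$ with $B$ Boolean. Let $b$ be the resulting Boolean point of $\F$. After refining, we may assume that $C_b \subseteq C'_b$. Now $e$ defines a point of $C_b$, and so it factors through $C \cap C'$. This is a closed or an open sublocale of $C$, and $e^*$ is conservative. Hence it is all of $C$.
\end{proof}

Apply the lemma to equalisers, images, kernel pairs and interpretations of formulae. We see that equality of maps, surjectivity, injectivity, invertibility, and the validity of geometric or dual geometric sequents can all be \emph{tested at Boolean points}, and that we may refine these points freely.

\subsection{Extremely amenable groups}

A \emph{flow} of a topological group $H$ is a compact Hausdorff space with a continuous action of $H$. The group is \emph{extremely amenable} if each nonempty flow has a fixed point. We use the following results.
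\begin{enumerate}[(E1)]
\item The group $\Aut(\Q,<)$, with the topology of pointwise convergence, is extremely amenable \cite{Pestov}.
\item Every locally compact group acts freely on some nonempty flow \cite{Veech}. Hence every continuous homomorphism from an extremely amenable group to a locally compact group is trivial.
\item Let $H$ be a closed group of permutations of a countable set. Then $H$ is extremely amenable provided that, for each $V$ in a base of open subgroups, each finite colouring of $H/V$ and each finite $A \subseteq H/V$, the colouring is constant on some translate $gA$ \cite[Proposition 4.2]{KPT}.
\end{enumerate}

\begin{lemma}\label{lem:fixed}
Let $H$ be extremely amenable. The functor $X \mapsto X^H$ from flows to compact Hausdorff spaces preserves limits, finite coproducts and surjections. Consequently, if $H$ acts continuously by automorphisms on a compact Hausdorff model $M$ of a dual geometric theory, then $M^H$ is also a model.
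\end{lemma}
\begin{proof}
Limits and finite coproducts are clearly preserved. The fibre of an equivariant surjection over a fixed point is a nonempty flow, so it contains a fixed point. For the last claim, the interpretation of each formula in $M$ is a flow. By induction, its interpretation in $M^H$ is the set of fixed points of that flow.
\end{proof}

An \emph{action} of a topological group $H$ on a point $p$ of $\E$ is an action by natural automorphisms which is continuous on each discrete set $p(c)$ for $c \in \C$. By \eqref{eq:extension} it is then continuous on $p(A)$ for every $A \in \E$. We write $p/H$ for the functor $A \mapsto p(A)/H$, which is cocontinuous. When $p$ is a Boolean point over $B$, the group and its action are taken in $V^B$.

\section{Powers of the two-point space}\label{sec:powers}

For an object $A$ of a topos $\F$, let $2^A$ be the exponential of discrete locales. It is presented by a complementary pair of generators for each element of $A$, and it is a Boolean algebra in $\K(\F)$. The construction commutes with base change and sends colimits to limits. A map $f\colon A \to A'$ induces a homomorphism $f^*\colon 2^{A'} \to 2^A$. To keep them apart from logical connectives, we write the Boolean operations as $\cap$, $\cup$, $\neg$, $0$ and $1$.

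\subsection{Sets as compact Hausdorff Boolean algebras}

Classically, every compact Hausdorff topological Boolean algebra is isomorphic to $2^A$ for some set $A$. This theorem is due to Strauss \cite{Strauss}; see also \cite{BH}. It extends to all toposes.

\begin{proposition}\label{prop:boolean}
The functor $A \mapsto 2^A$ is an equivalence from $\F^{\mathrm{op}}$ to the category of Boolean algebras in $\K(\F)$.
\end{proposition}
\begin{proof}
For a Boolean algebra $X$ in $\K(\F)$, let $\Hom(X,2) \subseteq \Clop(X)$ consist of the clopens whose characteristic map preserves $\neg$ and $\cap$. This subobject is defined by equations in $\Clop(X)$ and $\Clop(X \times X)$, so it commutes with base change by (K2). Evaluation gives natural maps
\[ A \to \Hom(2^A,2) \qquad\text{and}\qquad X \to 2^{\Hom(X,2)}, \]
of which the second is a homomorphism. We test their invertibility at Boolean points. A continuous homomorphism $2^A \to 2$ depends on finitely many coordinates and is therefore a projection, so the first map is invertible. Hence so is the second when $X$ is a power of $2$, and by Strauss's theorem this is always the case.
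\end{proof}

\subsection{A functorial presentation}

Let $F \in \K(\E)$ and let $L = L_F \in \E$ be its frame of opens. Write $v \prec u$ if $\neg v \vee u = 1$. Let $N = N_F \subseteq L \times L$ be the object of pairs $(u',v')$ for which there exist $u$ and $v$ with $u' \prec u$, $v' \prec v$ and $u \wedge v = 0$. Both $L_F$ and $N_F$ are contravariantly functorial in $F$.

Let $P_F \subseteq 2^L$ be the closed sublocale of lattice homomorphisms $\phi\colon L \to 2$. If $m,j\colon L \times L \to L$ are the meet and join, and $\bot,\top \colon 1 \to L$ are the bounds, then $P_F$ is defined by the equations
\begin{equation}\label{eq:P}
m^*\phi = \pi_1^*\phi \cap \pi_2^*\phi, \quad j^*\phi = \pi_1^*\phi \cup \pi_2^*\phi, \quad \bot^*\phi = 0, \quad \top^*\phi = 1.
\end{equation}
Let $E_F \subseteq P_F \times P_F$ consist of the pairs $(\phi,\psi)$ satisfying
\begin{equation}\label{eq:E}
\pi_1^*\phi \cap \pi_2^*\psi = 0 \quad \text{in } 2^N.
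\end{equation}

\begin{lemma}\label{lem:presentation}
There is a surjection $\varepsilon\colon P_F \to F$, natural in $F$, whose kernel pair is $E_F$. When $F = 2^A$, it is given by restriction along the map $A \to L_F$ that sends $x$ to the clopen on which the $x$-th coordinate is $1$.
\end{lemma}
\begin{proof}
We argue in the internal logic of $\E$. Let $[v]$ be the clopen of $P_F$ on which $\phi(v) = 1$. Since $L$ is compact and regular, $u \mapsto \{v \mid v \prec u\}$ is a frame homomorphism from $L$ to its frame of ideals. So we can define $\varepsilon$ by $\varepsilon^*(u) = \bigvee_{v \prec u} [v]$. If $u$ is clopen then $\varepsilon^*(u) = [u]$, which gives the last claim.

Let $g \colon F \to F'$ be a map. If $v \prec u$ then $g^*v \prec g^*u$. Conversely, if $w \prec g^*u$, then by compactness $w \le g^*v$ for some $v \prec u$. This proves naturality.

Surjectivity can be tested at a Boolean point $b$. A point $x$ of $F_b$ defines a homomorphism $b(L) \to 2$, sending $u$ to $1$ exactly when $x \in u$. By regularity, $\varepsilon$ maps this homomorphism to $x$.

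Finally, the diagonal of $F$ is the closed complement of $\bigvee_{u \wedge v = 0} u \times v$. The preimage of this open under $\varepsilon \times \varepsilon$ is $\bigvee_{(u',v') \in N} [u'] \times [v']$, whose closed complement is $E_F$.
\end{proof}

The equations \eqref{eq:P} and \eqref{eq:E} involve only Boolean operations and restriction along arrows of $\E$. So for \emph{any} functor $W\colon \E \to \F$ we may interpret them with $2^{W(A)}$ in place of $2^A$. This defines closed sublocales
\[ P^W_F \subseteq 2^{W(L_F)} \qquad\text{and}\qquad E^W_F \subseteq P^W_F \times P^W_F. \]
They are covariant in $F$ and contravariant in $W$, and they commute with base change in $\F$.

\begin{lemma}\label{lem:orbit-fibre}
Let an extremely amenable group $H$ act on a Boolean point $p$ of $\E$. Then each $F_p$ is a flow of $H$, and $F \mapsto (F_p)^H$ is a fibre functor. For $W = p/H$, the relation $E_F^W$ is an equivalence relation and $P^W_F/E^W_F \cong (F_p)^H$ naturally in $F$.
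\end{lemma}
\begin{proof}
Each $2^{p(A)}$ is a flow, and its space of fixed points is $2^{W(A)}$. Thus $(P_F)_p$ and $(E_F)_p$ are flows, with fixed points $P^W_F$ and $E^W_F$. By Lemma~\ref{lem:presentation}, their quotient $F_p$ is a flow, naturally in $F$. The remaining claims follow from (K1) and Lemma~\ref{lem:fixed}.
\end{proof}

\section{Ramsey functors}\label{sec:ramsey}

Fix a site $(\C,J)$ presenting a topos $\E$.

\subsection{A geometric theory and a dual geometric theory}

Let $S \subseteq \C(b,a)$ be finite and nonempty, and let $k \ge 1$. A \emph{witness} for $(S,k)$ is an object $d$ together with a finite set $U \subseteq \C(d,b)$, such that every $k$-colouring of the finite set $SU = \{su \mid s \in S,\ u \in U\}$ is constant on $Su$ for some $u \in U$. This is a finite condition, so the set of witnesses is the same in every forcing extension.

\begin{definition}
A functor $W\colon \C \to \F$ into a topos is a \emph{Ramsey functor} if it satisfies the following conditions.
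\begin{enumerate}[(R1)]
\item The object $W(1)$ is terminal, and each map $W(a \times_c b) \to W(a) \times_{W(c)} W(b)$ is an epimorphism.
\item Each family in $J$ is sent to a jointly epic family.
\item For each $(S,k)$ as above, $W$ satisfies the sequent
\[ \bigwedge_{s,s' \in S} W(s)w = W(s')w \ \vdash_{w} \ \bigvee_{(d,U)} \exists z \colon W(d).\ \bigwedge_{u \in U} W(u)z = w, \]
where $w$ ranges over $W(b)$ and $(d,U)$ ranges over the witnesses for $(S,k)$.
\end{enumerate}
These conditions form a geometric theory. We call its classifying topos $\Ram(\E)$.
\end{definition}

It will follow from Theorem~\ref{thm:fibre} that $\Ram(\E)$ does not depend on the site.

\begin{definition}
The dual geometric theory $\T(\C,J)$ has a sort $X_c$ for each $c \in \C$, with the operations and axioms of a Boolean algebra. It has a homomorphism $f^*\colon X_{c'} \to X_c$ for each $f\colon c \to c'$, subject to the equations for a contravariant functor. Its remaining axioms are as follows.
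\begin{enumerate}[(D1)]
\item In the sort $X_1$, we have $0 = 1 \vdash \bot$ and $\top \vdash_\alpha (\alpha = 0) \vee (\alpha = 1)$. For each cospan $f\colon a \to c \leftarrow b \,\colon\! g$, whose pullback has projections $\pi_1$ and $\pi_2$, we have
\[ \pi_1^*\alpha \cap \pi_2^*\beta = 0 \ \vdash_{\alpha,\beta}\ \exists \gamma.\ (\alpha \cap \neg f^*\gamma = 0) \wedge (\beta \cap g^*\gamma = 0). \]
\item For each family $(f_i)_i$ in $J$, we have $\bigwedge_i (f_i^*\alpha = 0) \vdash_\alpha \alpha = 0$.
\item For each $(S,k)$, with $\beta$ of sort $X_b$ and the $\chi_i$ of sort $X_a$, we have
\[ \bigwedge_{(d,U)} \Bigl(\bigcap_{u \in U} u^*\beta = 0\Bigr) \ \vdash_\beta\ \exists \chi_1, \dots, \chi_k.\ \Bigl(\bigcup_{i} \chi_i = 1\Bigr) \wedge \bigwedge_{i} \Bigl(\beta \cap \bigcap_{s \in S} s^*\chi_i = 0\Bigr), \]
where $(d,U)$ ranges over the witnesses for $(S,k)$.
\end{enumerate}
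\end{definition}

For a functor $W\colon \C \to \F$, let $2^W$ be the structure with $X_c = 2^{W(c)}$. The next two lemmas and Proposition~\ref{prop:fraisse} are theorems of ZFC about set-valued functors, so they can be applied at any Boolean point.

\begin{lemma}\label{lem:points-are-models}
If $p\colon \C \to \Set$ is a point of $\E$, then $2^p$ is a model of $\T(\C,J)$.
\end{lemma}
\begin{proof}
The axioms for $X_1$ and the axioms (D2) are clear. Since $p$ preserves pullbacks, the premise of the last axiom in (D1) says that the images of $\alpha$ and $\beta$ in $p(c)$ are disjoint. So we can take $\gamma$ to be the image of $\alpha$.

Suppose that the conclusion of (D3) fails for $\beta \subseteq p(b)$. Then every $k$-colouring of $p(a)$ is constant on $\{p(s)x \mid s \in S\}$ for some $x \in \beta$. By compactness of $k^{p(a)}$, the element $x$ can always be chosen from a fixed finite list $x_1, \dots, x_n \in \beta$.

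Let $d \to b^n$ be the joint equaliser of those pairs $(s\pi_i, s'\pi_j)$, with $s,s' \in S$, for which $p(s)x_i = p(s')x_j$. Let $u_i\colon d \to b$ be the projections and put $U = \{u_1, \dots, u_n\}$. As $p$ is left exact, there is $z \in p(d)$ with $p(u_i)z = x_i$ for all $i$. By the choice of $d$, the map $SU \to p(a)$ given by $t \mapsto p(t)z$ is injective. So every colouring of $SU$ comes from a colouring of $p(a)$, and hence $(d,U)$ is a witness. Since $z \in \bigcap_i u_i^*\beta$, the premise of (D3) fails.
\end{proof}

\begin{lemma}\label{lem:models-are-ramsey}
Let $W\colon \C \to \Set$ be a functor. If $2^W$ is a model of $\T(\C,J)$, then $W$ is a Ramsey functor.
\end{lemma}
\begin{proof}
The axioms for $X_1$ make $W(1)$ a singleton. We apply the other axioms to singletons. Suppose that $w \in W(a)$ and $w' \in W(b)$ have the same image in $W(c)$. The conclusion of the last axiom in (D1) fails for $\alpha = \{w\}$ and $\beta = \{w'\}$. Hence so does its premise, which means that some element of $W(a \times_c b)$ lies over $(w,w')$. In the same way, (D2) gives (R2).

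Finally, suppose that $W(s)w$ is the same element for all $s \in S$. In any cover $\chi_1, \dots, \chi_k$ of $W(a)$, this element lies in some $\chi_i$. So the conclusion of (D3) fails for $\beta = \{w\}$. Hence there is a witness $(d,U)$ for which $\bigcap_{u \in U} u^*\{w\}$ is nonempty, and this is (R3).
\end{proof}

\subsection{Every countable Ramsey functor is an orbit functor}

We call a site \emph{countable} if $\C$ has countably many arrows and $J$ is countable. A functor on $\C$ is \emph{countable} if its values are.

\begin{proposition}\label{prop:fraisse}
Let $(\C,J)$ be a countable site and let $W\colon \C \to \Set$ be a countable Ramsey functor. Then $W \cong p/H$ for some countable point $p$ and some extremely amenable closed subgroup $H \le \Aut(p)$.
\end{proposition}
\begin{proof}
We first construct the point. Let $I$ be the category of elements of $W$. Its objects are pairs $(c,w)$ with $w \in W(c)$, and its arrows have the form $f\colon (c,w) \to (c',W(f)w)$. This category is countable. By (R1) it has a terminal object, and each cospan in it can be completed to a commutative square.

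We build a chain $i_0 \leftarrow i_1 \leftarrow \cdots$ in $I$, starting from the terminal object, with the following property: for each arrow $g\colon j \to i_n$, some bonding map $i_m \to i_n$ factors through $g$. To treat a given $g$ at a stage $m \ge n$, we complete the cospan $j \to i_n \leftarrow i_m$ to a square and call its vertex $i_{m+1}$. Each stage creates only countably many new tasks, so all of them can be treated.

Write $i_n = (c_n,w_n)$ and put $p = \colim_n \C(c_n,-)$. This functor is countable and left exact. Define $\eta\colon p \to W$ by sending the class of $y\colon c_n \to c$ to $W(y)w_n$. We claim that $\eta$ has the following lifting property.
\begin{enumerate}[($*$)]
\item If $f\colon c' \to c$, $x \in p(c)$ and $w' \in W(c')$ satisfy $W(f)w' = \eta x$, then there is $x' \in p(c')$ with $p(f)x' = x$ and $\eta x' = w'$.
\end{enumerate}
Indeed, represent $x$ by $y\colon i_n \to (c,\eta x)$. Choose $g\colon j \to i_n$ and $g'\colon j \to (c',w')$ with $yg = fg'$. Then choose $e\colon i_m \to j$ such that $ge$ is a bonding map. The class of $g'e$ is the required element $x'$.

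Taking $c = 1$ in ($*$) shows that $\eta$ is surjective. By ($*$) and (R2), the functor $p$ sends the families in $J$ to jointly surjective families. Hence it is a point of $\E$.

Now let $H = \{h \in \Aut(p) \mid \eta h = \eta\}$, which is a closed group of permutations of $\coprod_c p(c)$. We show that its orbits are the fibres of $\eta$. Suppose that $x,y \in p(d)$ satisfy $\eta x = \eta y$. We make two observations.
\begin{enumerate}[(a)]
\item If $f,g\colon d \to c$ satisfy $p(f)x = p(g)x$, then $p(f)y = p(g)y$. To see this, let $e\colon d' \to d$ be their equaliser. Then $x$ lies in the image of $p(e)$, so $\eta y = \eta x$ lies in the image of $W(e)$. By ($*$), $y$ lies in the image of $p(e)$.
\item For every $x' \in p(c)$ there is $y' \in p(c)$ with $\eta(x,x') = \eta(y,y')$ in $W(d \times c)$. This is ($*$) for the projection $d \times c \to d$.
\end{enumerate}
Apply (b) and its symmetric form alternately along an enumeration of $\coprod_c p(c)$. We obtain longer and longer tuples $x_n, y_n \in p(d_n)$, starting from $x$ and $y$, with $\eta x_n = \eta y_n$. Every element occurs as a component of some $x_n$ and of some $y_n$. By (a) and its symmetric form, the rule $h(p(f)x_n) = p(f)y_n$ defines a bijection. It is natural, it commutes with $\eta$, and it sends $x$ to $y$. Thus $W \cong p/H$.

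It remains to verify the criterion (E3). Since $p$ preserves products, the stabilisers of single elements $x \in p(a)$ form a base of open subgroups of $H$. The corresponding coset space is the fibre $O = \eta^{-1}(\eta x)$. Let $\chi$ be a $k$-colouring of $O$ and let $x_1, \dots, x_n \in O$.

Put $b = a^n$ and $y = (x_1, \dots, x_n) \in p(b)$, and let $S$ be the set of projections $b \to a$. Then $W(s)(\eta y) = \eta x$ for all $s \in S$. By (R3) and the surjectivity of $\eta$, there are a witness $(d,U)$ and an element $z \in p(d)$ such that $\eta(p(u)z) = \eta y$ for all $u \in U$. In particular, $p(t)z \in O$ for all $t \in SU$. Give $t$ the colour $\chi(p(t)z)$, and choose $u \in U$ such that this colouring is constant on $Su$. Since $p(u)z$ and $y$ lie in the same fibre of $\eta$, we have $p(u)z = gy$ for some $g \in H$. Then $\chi$ is constant on $\{gx_1, \dots, gx_n\}$, as required.
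\end{proof}

\begin{corollary}\label{cor:both}
For every site $(\C,J)$ and every topos $\F$, the assignment $W \mapsto 2^W$ is a contravariant equivalence between the Ramsey functors $\C \to \F$ and the models of $\T(\C,J)$ in $\K(\F)$. Thus $\Ram(\E)$ is a dual topos. Moreover, every geometric morphism $\F \to \E$ is a Ramsey functor, and so $\E$ is a subtopos of $\Ram(\E)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:boolean}, the structures satisfying the algebraic axioms of $\T(\C,J)$ are dual to the functors $W\colon \C \to \F$. The conditions (R1)--(R3) and (D1)--(D3) are preserved by base change and can be tested at Boolean points. So we may compare them at a Boolean point over which the site and $W$ are countable.

If $2^W$ is a model, then $W$ is a Ramsey functor by Lemma~\ref{lem:models-are-ramsey}. If $W$ is a Ramsey functor, then $2^W \cong (2^p)^H$ by Proposition~\ref{prop:fraisse}, and this is a model by Lemmas~\ref{lem:points-are-models} and~\ref{lem:fixed}. The equivalence commutes with base change, so $\Pt(\Ram(\E)) \simeq \Mod(\T(\C,J))$.

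Geometric morphisms are Ramsey functors by Lemmas~\ref{lem:points-are-models} and~\ref{lem:models-are-ramsey}, again tested at Boolean points. They are singled out among Ramsey functors by the geometric sequents which say that the maps in (R1) are injective.
\end{proof}

\begin{example}
Let $\E$ be the topos of continuous $\Aut(\Q,<)$-sets. The functor that sends an object to its set of orbits is a Ramsey functor, and it does not preserve products. For the objects of increasing tuples of rationals, condition (R3) expresses the finite Ramsey theorem.
\end{example}

\section{The classification of fibre functors}\label{sec:fibre}

We can now prove the first of our main results.

\begin{theorem}\label{thm:fibre}
Let $\E$ and $\F$ be toposes. The category of fibre functors $\K(\E) \to \K(\F)$ is dual to the category of geometric morphisms $\F \to \Ram(\E)$, naturally in $\F$. Under this duality, base change along $p\colon \F \to \E$ corresponds to the composite $\F \to \E \hookrightarrow \Ram(\E)$.

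Moreover, let $\Phi$ be a fibre functor. Every Boolean point of $\F$ has a refinement over which
\[ \Phi(F) \cong (F_p)^H \quad \text{naturally in } F, \]
for some point $p$ of $\E$ and some extremely amenable Polish group $H$ acting on $p$. Conversely, every action of an extremely amenable group on a Boolean point defines a fibre functor by this formula.
\end{theorem}
\begin{proof}
Let $\Phi$ be a fibre functor. For each $A \in \E$, the object $\Phi(2^A)$ is a Boolean algebra. By Proposition~\ref{prop:boolean} there is a functor $W_\Phi\colon \E \to \F$ with $\Phi(2^A) \cong 2^{W_\Phi(A)}$ as Boolean algebras, naturally in $A$ and $\Phi$. Since $\Phi$ preserves limits, $W_\Phi$ preserves colimits. It is therefore determined by its restriction to $\C$.

Corollary~\ref{cor:both}, applied to the identity morphism of $\E$, shows that the algebras $2^c$ form a model of $\T(\C,J)$ in $\K(\E)$. Its image under $\Phi$ is again a model, so $W_\Phi$ restricts to a Ramsey functor. If $\Phi$ is base change along $p$, then $W_\Phi \cong p$.

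In the other direction, let $W\colon \C \to \F$ be a Ramsey functor, and extend it to $\E$ by \eqref{eq:extension}. By Proposition~\ref{prop:fraisse}, each Boolean point of $\F$ has a refinement over which $W \cong p/H$ on $\C$. The same then holds on all of $\E$, because $p/H$ is cocontinuous. Every test below is carried out at these refinements. A first such test shows that the extension agrees with $W$ on $\C$.

By Lemma~\ref{lem:orbit-fibre} and a second test, $E^W_F$ is an equivalence relation on $P^W_F$. So we can define
\[ \Phi_W(F) = P^W_F/E^W_F. \]
This is functorial in $F$ and in $W$, and it commutes with base change in $\F$. At our refinements, $\Phi_W$ becomes the fibre functor $F \mapsto (F_p)^H$. Hence its comparison maps for limits and finite coproducts are invertible, and it preserves surjections. That is, $\Phi_W$ is a fibre functor.

We check that the two constructions are mutually inverse. A fibre functor $\Phi$ preserves the finite limits \eqref{eq:P} and \eqref{eq:E}, so it sends $P_F$ and $E_F$ to $P_F^{W_\Phi}$ and $E_F^{W_\Phi}$. It also preserves the surjection of Lemma~\ref{lem:presentation} and its kernel pair. Therefore $\Phi \cong \Phi_{W_\Phi}$, naturally in $\Phi$.

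Now let $W$ be a Ramsey functor and let $F = 2^A$. Restriction along $W(A) \to W(L_F)$ gives a map $P^W_F \to 2^{W(A)}$, natural in $W$. By the last claim of Lemma~\ref{lem:presentation}, at our refinements this map is the quotient map onto $(F_p)^H = 2^{p(A)/H}$. It therefore induces an isomorphism $\Phi_W(2^A) \cong 2^{W(A)}$. The same tests show that this isomorphism is natural in $A$ and preserves the Boolean operations. Thus $W_{\Phi_W} \cong W$.

This establishes the duality. The description of $\Phi \cong \Phi_{W_\Phi}$ by fixed points was obtained along the way, and its converse is Lemma~\ref{lem:orbit-fibre}.
\end{proof}

The topos $\Ram(\E)$ has the existence half of the universal property of a reflection.

\begin{corollary}
Every morphism from $\Pt(\E)$ to a dual topos extends to $\Pt(\Ram(\E))$. Hence $\Pt(\E)$ is a retract of a dual topos if and only if it is a retract of $\Pt(\Ram(\E))$ via the inclusion.
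\end{corollary}
\begin{proof}
The groupoid $\Pt(\E)$ is the kernel of an open surjection from a locale onto $\E$. Compact Hausdorff locales and their closed sublocales descend along open surjections \cite[\S C5.1]{Elephant}. So a morphism $\Pt(\E) \to \Mod(\T)$ has the form $p \mapsto M_p$ for a model $M$ of $\T$ in $\K(\E)$. It is extended by $W \mapsto \Phi_W(M)$. The second claim follows, since $\Ram(\E)$ is itself a dual topos.
\end{proof}

\section{Toposes which are dual toposes}\label{sec:dual}

We begin with a constraint that applies to every possible dual geometric axiomatisation of a topos. An equivalence of groupoids only refers to invertible morphisms, so we encode a non-invertible one as a family over the Sierpi\'nski space $\Srp$.

\begin{proposition}\label{prop:obstruction}
Suppose that $\Pt(\E)$ is a retract of a dual topos, and let an extremely amenable group $H$ act on a Boolean point $p$ of $\E$. Then there is a morphism of points $\iota\colon p \to p'$ such that $\iota h = \iota$ for all $h \in H$.
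\end{proposition}
\begin{proof}
Let $i\colon \Pt(\E) \to \Mod(\T)$ and $r\colon \Mod(\T) \to \Pt(\E)$ satisfy $ri \cong \mathrm{id}$. Say that $p$ is defined over $B$, and put $M = i(p)$. We identify locales over $B$ with locales in $V^B$.

The action of $H$ is an automorphism of the constant family $p$ over the locale associated with $H$. Applying $i$ gives an automorphism of the constant family $M$ over this locale. So for each sort we obtain a continuous map $H \times M \to M$, and by naturality its restriction to $h \in H$ is $i(h)$. Thus $H$ acts continuously on $M$ by automorphisms. By Lemma~\ref{lem:fixed}, $M^H$ is a model of $\T$.

Let $\widetilde M$ be the closed substructure of the constant structure $\Srp \times M$ over $\Srp$ whose fibre is $M$ over the closed point and $M^H$ over the open point. Interpretations of formulae commute with base change, and both fibres are models. Hence $\widetilde M$ is a model over $\Srp$. Each $h \in H$ induces an automorphism of $\widetilde M$, which is $i(h)$ on the closed fibre and the identity on the open fibre.

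Externally, $r(\widetilde M)$ is a geometric morphism $\Sh(\Srp \times B) \to \E$. A sheaf on $\Srp \times B$ is an arrow of $\Sh(B)$, running from its restriction over the closed point to its restriction over the open point. So $r(\widetilde M)$ is a morphism of points $\iota\colon r(M) \to r(M^H)$. Each $h$ gives an automorphism of this arrow with components $ri(h)$ and the identity, which means that $\iota \circ ri(h) = \iota$. The natural isomorphism $ri(p) \cong p$ now gives the result.
\end{proof}

Recall that a topos is \emph{locally decidable} if it is generated by objects whose diagonal is complemented. This holds for every Boolean topos, and for the classifying topos of any geometric theory with decidable equality on each sort.

\begin{theorem}\label{thm:main}
For any topos $\E$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item For every topos $\F$, every fibre functor $\K(\E) \to \K(\F)$ is given by base change along a geometric morphism. That is, $\E \hookrightarrow \Ram(\E)$ is an equivalence.
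\item Every action of an extremely amenable group on a Boolean point of $\E$ is trivial.
\end{enumerate}
They imply the conditions below, and if $\E$ is locally decidable then all four are equivalent.
\begin{enumerate}[(1),start=3]
\item The topos $\E$ is a dual topos.
\item The groupoid $\Pt(\E)$ is a retract of a dual topos.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let an extremely amenable group $H$ act on a Boolean point $p$. The fibre functor $F \mapsto (F_p)^H$ corresponds to the Ramsey functor $p/H$, which must therefore preserve binary products. For $x \in p(c)$ and $h \in H$, the pairs $(x,x)$ and $(x,hx)$ have the same image in $p(c)/H \times p(c)/H$. So they lie in the same orbit, and hence $hx = x$. This proves (2).

Assume (2), and let $W$ be a Ramsey functor in any topos. Left exactness can be tested at Boolean points over which $W \cong p/H$, and there $p/H = p$. So $W$ is a geometric morphism to $\E$, which proves (1).

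Condition (1) implies (3) by Corollary~\ref{cor:both}, and (3) trivially implies (4). Finally, assume (4) and let $\E$ be locally decidable. Given an action as in (2), take $\iota\colon p \to p'$ as in Proposition~\ref{prop:obstruction}. A morphism of points is injective at every decidable object, since it preserves the complement of the diagonal. So $\iota h = \iota$ forces $h$ to be the identity at these objects. As they generate $\E$, the action is trivial.
\end{proof}

\subsection{Theories and groups}

For countable theories, the criterion can be checked without forcing.

\begin{corollary}\label{cor:countable}
Let $\E$ classify a countable geometric theory. Then conditions (1) and (2) of Theorem~\ref{thm:main} hold if and only if no countable model in $\Set$ has a nontrivial extremely amenable group of automorphisms. If the theory has decidable equality, this is also equivalent to $\E$ being a dual topos.
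\end{corollary}
\begin{proof}
The condition on countable models is a special case of (2). Conversely, assume that it holds. Present $\E$ by a countable site whose objects are finite conjunctions of atomic formulae in context, and whose covering families express the axioms. Its countable points are the countable models.

Ramsey functors on this site form a countable geometric theory. A geometric sequent is provable in such a theory as soon as it holds in all of its countable models \cite[Chapter 6]{MakkaiReyes}. By Proposition~\ref{prop:fraisse} and our assumption, every countable Ramsey functor in $\Set$ is left exact. Hence so is every Ramsey functor in any topos, and this is (1). The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $G$ be a closed subgroup of $S_\infty$. The topos of continuous $G$-sets is a dual topos if and only if $G$ has no nontrivial extremely amenable subgroup. In particular, it is a dual topos when $G$ is locally compact.
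\end{corollary}
\begin{proof}
Equip $\mathbb{N}$ with one relation for each orbit of $G$ on finite tuples. This structure is homogeneous and its automorphism group is $G$. The topos of continuous $G$-sets classifies its geometric theory, which is countable, has decidable equality and has a unique countable model up to isomorphism (see \cite{Caramello}). Now apply Corollary~\ref{cor:countable} and (E2).
\end{proof}

\begin{corollary}
Let $\E$ classify the Morleyisation of a classical first-order theory. Then $\E$ is a dual topos if and only if every model of the theory is finite in each sort.
\end{corollary}
\begin{proof}
The topos $\E$ is locally decidable. Suppose that some model is infinite in some sort. The Ehrenfeucht--Mostowski construction \cite[Chapter 11]{Hodges} gives a model of a Skolemisation which is generated by distinct indiscernibles indexed by $\Q$. The group $\Aut(\Q,<)$ acts on it nontrivially, and the action is continuous because each element is a term in finitely many indiscernibles. By (E1), condition (2) fails.

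Otherwise, by compactness, the theory proves a finite bound on the size of each sort. These bounds hold at every Boolean point, so condition (2) follows from (E2).
\end{proof}

\subsection{Bipullbacks and reflections}

It remains to compare the whole bicategory of toposes with $\D$.

\begin{theorem}\label{thm:pullback}
For every topos $\E$, the groupoid $\Pt(\E)$ is a bipullback in $\AGrpd$ of a cospan of dual toposes. If $\E$ is not a dual topos, then this cospan has no bipullback in $\D$, and $\Pt(\E)$ has no reflection into $\D$.

In particular, $\D$ does not have all bipullbacks, and the inclusion $\D \hookrightarrow \AGrpd$ has no left biadjoint.
\end{theorem}
\begin{proof}
Present $\E$ by a site $(\C,J)$ and let $\Lambda$ be the set of cospans in $\C$. Let $\mathcal{A}$ be the topos classifying $\Lambda$-indexed families of functions, and let $\mathcal{A}_0$ be the subtopos on which all of the functions are injective. By Proposition~\ref{prop:boolean}, $\mathcal{A}$ is a dual topos, with axioms describing a family of homomorphisms of Boolean algebras. A function $f$ is injective if and only if $f^*$ is surjective, as can be tested at Boolean points. Hence $\mathcal{A}_0$ is a dual topos as well.

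Define a morphism $\Pt(\Ram(\E)) \to \Pt(\mathcal{A})$ by sending $W$ to the family of functions
\[ W(a \times_c b) \longrightarrow W(a) \times W(b). \]
By (R1), these are all injective if and only if $W$ is left exact. So Corollary~\ref{cor:both} gives
\[ \Pt(\E) \simeq \Pt(\Ram(\E)) \times_{\Pt(\mathcal{A})} \Pt(\mathcal{A}_0), \]
and the three groupoids on the right are dual toposes.

Suppose that this cospan has a bipullback $\mathcal{L}$ in $\D$. Since every locale belongs to $\D$, the comparison $\mathcal{L} \to \Pt(\E)$ is an equivalence over every locale. So $\E$ is a dual topos.

Suppose instead that $u\colon \Pt(\E) \to \mathcal{L}$ is a reflection into $\D$. Composition with $u$ is an equivalence on morphisms into each of the three dual toposes, and hence on morphisms into their bipullback. So there is $r\colon \mathcal{L} \to \Pt(\E)$ with $ru \cong \mathrm{id}$. Then $uru \cong u$, and the universal property gives $ur \cong \mathrm{id}$. Again $\E$ is a dual topos.

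For the last claim, let $\E$ classify sets with decidable equality. The group $\Aut(\Q,<)$ acts nontrivially on the model $\Q$. By (E1) and Theorem~\ref{thm:main}, $\E$ is not a dual topos.
\end{proof}

\begin{remark}
The sketch in \cite[\S 7]{MW} treats products, and these do exist in $\D$. The difficulty with other limits is that a morphism of dual toposes need not be given by formulae. The cospan above involves the operation that sends $2^A$ and $2^{A'}$ to $2^{A \times A'}$. This commutes with base change, but not with taking fixed points, because $(A \times A')/H$ is usually different from $A/H \times A'/H$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have classified the fibre functors on the compact Hausdorff locales in an arbitrary topos, and shown that extreme amenability is the only obstruction to recovering the topos from them. We finish with the consequences for the programme of \cite{MW} and with two open problems.

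\subsection*{The scope of a theory of dual toposes}

By Theorem~\ref{thm:pullback}, any class of localic groupoids which contains the dual toposes and is closed under bipullbacks must contain every topos. So a reflective notion of dual topos that accommodates dual geometric logic is necessarily an extension of topos theory. Nor can the failure of reflection be repaired by iterating the completion finitely many times. A nontrivial action on a point of $\E$ is also one on a point of $\Ram(\E)$, so $\Ram(\E) \hookrightarrow \Ram(\Ram(\E))$ is an equivalence only if $\E \hookrightarrow \Ram(\E)$ is.

\subsection*{Other toposes and other groupoids}

Local decidability cannot be omitted from Theorem~\ref{thm:main}. The object classifier is a dual topos by Proposition~\ref{prop:boolean}, although $\Aut(\Q,<)$ acts nontrivially on one of its points. For general toposes we have a sufficient condition for being a dual topos (Theorem~\ref{thm:main}) and a necessary one (Proposition~\ref{prop:obstruction}), but no exact criterion.

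Our proofs also use the discreteness of sheaves, and they do not cover localic groupoids that are not \'etale-complete. The first case to consider is that of an arbitrary Polish group $G$. Is the classifier of principal $G$-bundles a dual topos exactly when $G$ has no nontrivial extremely amenable subgroup?

\end{document}
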